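\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{Maintheorem*}{Main Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}

\title{A short proof that $nM_2$ is Sasaki-Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Park and Won that the rational homology $5$-spheres $nM_2$ carry Sasaki-Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

A Sasaki-Einstein manifold is a Riemannian manifold whose metric cone is K\"ahler and Ricci-flat. It is quasi-regular if its Reeb vector field generates a circle action, and the orbit space is then a K\"ahler-Einstein Fano orbifold. Conversely, one can construct Sasaki-Einstein $5$-manifolds by proving that suitable log del Pezzo surfaces are K\"ahler-Einstein. The following invariant turns this into an algebraic problem.

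\begin{definition}[\cite{FO18}, \cite{BJ20}]
Let $(S,\Delta)$ be a log del Pezzo surface. Let $r$ be a positive integer such that $-r(K_S+\Delta)$ is Cartier and has a non-zero section. If $s_1,\ldots,s_N$ is a basis of its space of sections, the divisor $\frac{1}{rN}\sum\dv(s_i)$ is said to be of $r$-basis type. Let $\delta_r(S,\Delta)$ be the largest $\lambda$ such that $(S,\Delta+\lambda B)$ is log canonical for every $B$ of $r$-basis type, and put
\[\delta(S,\Delta)=\limsup_r\delta_r(S,\Delta).\]
\end{definition}

Let $F$ be a quasi-homogeneous polynomial in four variables with an isolated critical point. Assume that the weights have no common factor and that their sum exceeds $\deg F$. The link of $F$ is $L=\{F=0\}\cap S^7$. It is a Seifert bundle over the surface $S=(\{F=0\}\setminus\{0\})/\mathbb{C}^*$. Its branch divisor is $\Delta=\sum(1-\frac{1}{m_i})D_i$, where $m_i$ is the order of the stabilizer over a general point of the curve $D_i$. The pair $(S,\Delta)$ is a log del Pezzo surface, and we use the following standard criterion.

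\begin{theorem}\label{theorem:criterion}
If $\delta(S,\Delta)>1$, then $L$ carries a quasi-regular Sasaki-Einstein metric.
\end{theorem}

Indeed, $\delta>1$ is equivalent to uniform K-stability (\cite{FO18}, \cite{BJ20}, \cite[Theorem~D]{Blum}). This gives a K\"ahler-Einstein orbifold metric (\cite{LTW22}, cf.\ \cite{LT19}), which lifts to $L$ (\cite{Kob63}, \cite{BGK05}). One may also pass from K-stability to $L$ directly by \cite{CS19}, as explained in \cite[\S 2.3]{LST}.

The manifolds in question are described by Smale's classification.

\begin{theorem}[\cite{Smale}]\label{theorem:Smale}
Two closed simply connected spin $5$-manifolds are diffeomorphic if their second integral homology groups are isomorphic. For each $r\geq 2$ there is such a manifold $M_r$ with $\mathrm{H}_2(M_r,\mathbb{Z})=(\mathbb{Z}/r\mathbb{Z})^{2}$.
\end{theorem}

Write $nM_r$ for the connected sum of $n$ copies of $M_r$. Koll\'ar \cite{Ko05} showed that a simply connected Sasaki-Einstein rational homology $5$-sphere is one of
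\[S^5,\quad M_r\ (30\nmid r),\quad 2M_3,\ 3M_3,\ 4M_3,\quad 2M_4,\quad 2M_5,\quad nM_2\ (n\geq 2).\]
After \cite{Ko05}, \cite{BG06}, \cite{Ko09} and \cite{BN10}, existence was open only for $nM_2$ with $n=4$ or $n\geq 8$. Park and Won \cite{PW21} finished the classification by proving the following for $n\geq 4$. The cases $n=2,3$ are due to Boyer and Nakamaye \cite{BN10}.

\begin{Maintheorem*}
The manifold $nM_2$ carries a Sasaki-Einstein metric for every $n\geq 2$.
\end{Maintheorem*}

Park and Won apply Theorem~\ref{theorem:criterion} to a pair $(\mathbb{P}(1,1,n),\frac12C)$. They estimate $\delta$ by repeated blow-ups at the smooth points, and by a long iteration of Newton polygons and coordinate changes at the singular point. Related pairs and hypersurfaces have since been treated by finite covers \cite{LST}, by wall crossing \cite{KLW}, and by the flag method of Abban and Zhuang \cite{AZ22}, for instance in \cite{ST} and \cite{JKPW}. We are not aware of an earlier simplification of the proof in \cite{PW21}.

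We keep the same pair and the same criterion, but obtain the estimate by adding two elementary inequalities. One comes from Gaussian elimination and the other from B\'ezout's theorem. The argument uses no blow-ups, Newton polygons or Zariski decompositions, and the singular point needs no separate analysis.

\section{Strategy for the proof of the Main Theorem}

Fix $n\geq 2$ and put $d=2n+1$. Let $Y=\mathbb{P}(1,1,n)$, with coordinates $x,y,z$ of weights $1,1,n$, and let $H$ be the class of degree $1$. Let $f(x,y,z)$ be a quasi-homogeneous polynomial of degree $d$ whose only critical point is the origin. It is irreducible, because a factorization would produce a curve of critical points. Let $C\subset Y$ be the curve $f=0$. Then
\[-\left(K_Y+\tfrac12C\right)\sim_{\mathbb{Q}}\left(n+2-\tfrac d2\right)H=\tfrac32H.\]

The link of $w^2-f$ was proposed as a candidate in \cite[Example~19]{Ko09} and \cite[Example~10.3.7]{BG08}. We recall why it has the right topology.

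\begin{lemma}\label{lemma:link}
Let $f=xz^2+x^d+y^d$, and give $x,y,z,w$ the weights $2,2,2n,d$. The link $L$ of $w^2-f$ is a Seifert bundle over $(Y,\frac12C)$ and is diffeomorphic to $nM_2$.
\end{lemma}

\begin{proof}
The derivatives $z^2+dx^{d-1}$, $dy^{d-1}$ and $2xz$ vanish together only at the origin. The element $-1\in\mathbb{C}^*$ fixes $x,y,z$ and changes the sign of $w$. Hence the orbits in $\{w^2=f\}\setminus\{0\}$ are the fibres of the projection to $Y$. Where $(x,y)\neq(0,0)$, the stabilizer is trivial if $w\neq0$ and is $\{\pm1\}$ if $w=0$. So the base is $(Y,\frac12C)$.

The link is simply connected by \cite[Theorem~5.2]{Milnor}. It is spin because its normal bundle in $S^7$ is trivial. By \cite[Theorem~5.7]{Ko05}, a simply connected Seifert bundle over a projective orbifold surface $(S,\sum(1-\frac1{m_i})D_i)$ has second homology
\[\mathbb{Z}^{b_2(S)-1}\oplus\bigoplus_i(\mathbb{Z}/m_i\mathbb{Z})^{2g(D_i)}.\]
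Here $b_2(Y)=1$, and $C$ has genus $n$ because its affine part $x=1$ is $z^2=-1-y^{2n+1}$. Thus $\mathrm{H}_2(L,\mathbb{Z})=(\mathbb{Z}/2\mathbb{Z})^{2n}$, and Theorem~\ref{theorem:Smale} applies.
\end{proof}

The weights in Lemma~\ref{lemma:link} sum to $4n+5$, which exceeds the degree $4n+2$. By Theorem~\ref{theorem:criterion}, the Main Theorem therefore follows from the next estimate.

\begin{theorem}\label{theorem:estimate}
For every $n\geq2$ and every $f$ of degree $d$ with an isolated critical point,
\[\delta\left(Y,\tfrac12C\right)\geq 1+\frac{1}{3d}=\frac{6n+4}{6n+3}.\]
\end{theorem}

This also improves the bound $\frac{8n+8}{8n+7}$ proved for $n\geq4$ in \cite{PW21}.

For a prime divisor $E$ over $Y$, let $A_Y(E)$ be its log discrepancy, and put $A_{Y,cC}(E)=A_Y(E)-c\ord_E(C)$. The proof rests on the identity
\begin{equation}\label{equation:average}
2A_{Y,\frac12C}(E)=A_Y(E)+A_{Y,C}(E).
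\end{equation}
Let $D\sim_{\mathbb{Q}}H$ be such that $\frac32D$ is of basis type. Asymptotically, the first term on the right is at least $3\ord_E(D)$. This is a fact about the toric surface $Y$ alone (Lemma~\ref{lemma:toric}). The second term is non-negative because $(Y,C)$ is log canonical. Together these already give $\delta(Y,\frac12C)\geq1$. A crude bound on the second term (Lemma~\ref{lemma:Bezout}) makes the inequality strict.

The ingredients have precedents. Lemma~\ref{lemma:toric} is essentially a case of the toric computation of Blum and Jonsson \cite[\S7]{BJ20}. We prove it by their idea of passing to initial terms, using a basis adapted to two filtrations as in \cite{AZ22}. The product of all monomials also appears in \cite{PW21}. Lemma~\ref{lemma:Bezout} is a version of the usual $\alpha$-invariant estimate for small cone angles (cf.\ \cite{Berman}).

Using linearity in the coefficient of $C$ is known as interpolation (\cite{LS14}, \cite[Lemma~2.6]{Dervan}, \cite[Proposition~2.13]{ADL}). It is normally applied between K-semistable Fano or Calabi-Yau pairs. Here $Y$ is K-unstable and $K_Y+C$ is ample, and our observation is that the average \eqref{equation:average} is nevertheless good enough.

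\section{Preliminaries}

Let $R_m$ be the space of quasi-homogeneous polynomials of degree $m$ in $x,y,z$. A non-zero $g\in R_m$ defines a $\mathbb{Q}$-Cartier divisor $\dv(g)\sim mH$, and we write $\ord_E(g)$ for $\ord_E(\dv(g))$. This is additive on products, and $\ord_E(g+g')\geq\min\{\ord_E(g),\ord_E(g')\}$ for $g,g'\in R_m$. A pair $(Y,\Delta)$ is log canonical exactly when $\ord_E(\Delta)\leq A_Y(E)$ for every prime divisor $E$ over $Y$.

We call the planes $x=1$, $y=1$ and $z=1$ in $\mathbb{C}^3$ the \emph{charts}. We need three standard facts.

\begin{lemma}\label{lemma:charts}
Let $g_i$ be non-zero quasi-homogeneous polynomials and let $c_i\geq0$ be rational. The divisor $\sum c_i\dv(g_i)$ is log canonical on $Y$ if and only if it is so on each chart, and if and only if it is so on $\mathbb{C}^3\setminus\{0\}$.
\end{lemma}

\begin{proof}
The images of the charts form an open cover of $Y$. The first two charts embed, and the third is divided by a cyclic group that acts freely outside the origin. Finite maps that are \'etale in codimension one preserve log canonicity in both directions (\cite[Proposition~3.16]{Ko97}). This gives the first equivalence.

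For each chart $P$, the action map $\mathbb{C}^*\times P\to\mathbb{C}^3\setminus\{0\}$ is \'etale and pulls $g_i$ back to a unit times $g_i|_P$. The images of these three maps cover $\mathbb{C}^3\setminus\{0\}$, which gives the second equivalence.
\end{proof}

Let $c_0(g)$ denote the log canonical threshold of a polynomial $g$ at the origin.

\begin{lemma}\label{lemma:initial}
Assign arbitrary positive integral weights to the variables, and let $\ini(g)$ be the part of $g\neq0$ of lowest weight. Then $c_0(g)\geq c_0(\ini(g))$.
\end{lemma}

\begin{proof}
Rescaling the variables by these weights gives a one-parameter family whose special member is $\ini(g)$ and whose other members have threshold $c_0(g)$. The threshold is lower semicontinuous in families (\cite[Theorem~3.1]{DK01}).
\end{proof}

\begin{lemma}\label{lemma:surface}
Let $G$ be an effective $\mathbb{Q}$-divisor on $\mathbb{C}^2$ and let $p$ be a point.
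\begin{enumerate}
\item If $\mult_p(G)\leq1$, then $(\mathbb{C}^2,G)$ is log canonical at $p$.
\item Let $\Gamma$ be a curve through $p$ that is smooth at $p$ and has no component in common with $G$. If $(\Gamma\cdot G)_p\leq1$, then $(\mathbb{C}^2,\Gamma+G)$ is log canonical at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Proposition~9.5.13]{Laz} for (1). Part (2) is inversion of adjunction (\cite[Theorem~7.5]{Ko97}).
\end{proof}

\section{Proof of Theorem~\ref{theorem:estimate}}

For $m\geq1$, put $N=\dim R_m$. The product of all $N$ monomials of degree $m$ has the form $x^ay^az^b$. Set
\[\mu_m=\frac{mN}{\max\{a,b\}}.\]
Send the monomial $x^iy^jz^k$ to the point $\frac1m(j,k)$. This identifies the monomials with the points of $\frac1m\mathbb{Z}^2$ in the triangle with vertices $(0,0)$, $(1,0)$, $(0,\frac1n)$. The mean of these points is $\frac1{mN}(a,b)$, and it tends to the centroid $(\frac13,\frac1{3n})$. Hence
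\begin{equation}\label{equation:limit}
\lim_{m\to\infty}\mu_m=3.
\end{equation}

\begin{lemma}\label{lemma:toric}
Let $s_1,\ldots,s_N$ be a basis of $R_m$ and put $D=\frac1{mN}\sum\dv(s_j)$. For every prime divisor $E$ over $Y$,
\[A_Y(E)\geq\mu_m\ord_E(D).\]
\end{lemma}

\begin{proof}
Give $x,y,z$ the auxiliary weights $1$, $m+1$, $(m+1)^2$. Distinct monomials of $R_m$ then have distinct weights, so the initial part of any non-zero element of $R_m$ is a single term.

Number the basis so that $\ord_E(s_1)\geq\cdots\geq\ord_E(s_N)$. By Gaussian elimination there are elements
\[t_j\in s_j+\operatorname{span}(s_1,\ldots,s_{j-1})\]
whose initial monomials are pairwise distinct. Our numbering ensures that $\ord_E(t_j)\geq\ord_E(s_j)$.

There are only $N$ monomials, so each is the initial monomial of exactly one $t_j$. The product $g=t_1\cdots t_N$ therefore has initial monomial $x^ay^az^b$. By Lemma~\ref{lemma:initial},
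\[c_0(g)\geq c_0(x^ay^az^b)=\frac1{\max\{a,b\}}.\]
Thus $\frac1{\max\{a,b\}}\dv(g)$ is log canonical near the origin of $\mathbb{C}^3$. Since $g$ is quasi-homogeneous, it is log canonical on all of $\mathbb{C}^3$, and hence on $Y$ by Lemma~\ref{lemma:charts}. We conclude that
\[mN\ord_E(D)=\sum_j\ord_E(s_j)\leq\ord_E(g)\leq\max\{a,b\}\,A_Y(E).\qedhere\]
\end{proof}

\begin{lemma}\label{lemma:Bezout}
For every prime divisor $E$ over $Y$ we have $A_{Y,C}(E)\geq0$, and every non-zero $g\in R_m$ satisfies
\[\frac{\ord_E(g)}{m}\leq\max\left\{\frac{\ord_E(C)}{d},\ d\,A_{Y,C}(E)\right\}.\]
\end{lemma}

\begin{proof}
Let $h\in R_e$, with $e\geq1$, be a polynomial not divisible by $f$. We claim that $(Y,C+\frac1{de}\dv(h))$ is log canonical. By Lemma~\ref{lemma:charts}, it suffices to check this on each chart.

There $f$ and $h$ restrict to polynomials in two variables of ordinary degrees at most $d$ and $e$. They have no common factor, since $C$ is irreducible and is not a component of $\dv(h)$. The curve $f=0$ in the chart is smooth: by Euler's formula, a singular point would be a critical point of $f$ in $\mathbb{C}^3$. At a point of this curve, B\'ezout's theorem bounds its local intersection number with $\dv(h)$ by $de$. At any other point, $\dv(h)$ has multiplicity at most $e$. The claim now follows from Lemma~\ref{lemma:surface}.

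In other words,
\[\ord_E(h)\leq de\,A_{Y,C}(E).\]
Taking $h=x$ shows that $A_{Y,C}(E)\geq0$. The displayed inequality also holds trivially when $e=0$. Finally, write $g=f^kh$ with $h$ not divisible by $f$, so that $m=kd+e$. Then
\[\ord_E(g)\leq kd\cdot\frac{\ord_E(C)}{d}+e\cdot d\,A_{Y,C}(E),\]
and the lemma follows on dividing by $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:estimate}]
Let $r$ be a multiple of $2n$ and put $m=\frac32r$. Then $-r(K_Y+\frac12C)\sim mH$ is Cartier, with space of sections $R_m$. The divisors of $r$-basis type are exactly the divisors $\frac32D$ with $D$ as in Lemma~\ref{lemma:toric}. By \eqref{equation:limit}, we may take $r$ so large that $\mu_m\leq4$.

Fix such a $D$ and a prime divisor $E$ over $Y$, and put $\sigma=\ord_E(D)$. We claim that
\begin{equation}\label{equation:sum}
A_Y(E)+A_{Y,C}(E)\geq\left(\mu_m+\frac1d\right)\sigma.
\end{equation}
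Averaging Lemma~\ref{lemma:Bezout} over the basis shows that $A_{Y,C}(E)\geq\sigma/d$ or $\ord_E(C)\geq d\sigma$. In the first case, \eqref{equation:sum} follows by adding the inequality of Lemma~\ref{lemma:toric}. In the second case,
\[A_Y(E)+A_{Y,C}(E)=\ord_E(C)+2A_{Y,C}(E)\geq d\sigma\geq5\sigma,\]
which is stronger than \eqref{equation:sum}.

By \eqref{equation:average}, the inequality \eqref{equation:sum} reads
\[A_{Y,\frac12C}(E)\geq\frac13\left(\mu_m+\frac1d\right)\ord_E\left(\tfrac32D\right).\]
It holds for all $E$ and all $D$, so $\delta_r(Y,\frac12C)\geq\frac13(\mu_m+\frac1d)$. Letting $r\to\infty$ and using \eqref{equation:limit}, we obtain $\delta(Y,\frac12C)\geq1+\frac1{3d}$.
\end{proof}

\end{document}
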